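\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{Designs of strength 14 in the Barnes-Wall lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Ck}{{\mathcal{C}}_k}
\newcommand{\Gk}{{\mathcal{G}}_k}
\newcommand{\Pk}{{\mathcal{P}}_k}
\newcommand{\Gmn}{{\mathcal{G}_{m,n}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\Hmu}{\operatorname{H}_{m,n}^{2\mu}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
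\newcommand{\gr}{\operatorname{gr}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\begin{abstract}
C. Bachoc proved that the automorphism group of the Barnes-Wall lattice
$BW_n$, $n=2^k\geq 16$, has the same tensor invariants as the orthogonal
group up to degree $6$, so that its orbits on the Grassmannian spaces are
$6$-designs. We determine these invariants in every degree. We then prove
that, for $k$ larger than an absolute constant and for every $m\leq n/2$,
the lattice $BW_n$ has $m$-dimensional sections whose orbit is a
$14$-design. This is optimal: the strengths which occur are exactly $6$,
$10$, $12$ and $14$. The case $m=1$ proves a conjecture of Nebe, Rains and
Sloane for all but finitely many $k$.
\end{abstract}

\maketitle

\section{Introduction}

An orbit of a finite orthogonal group is a design when the harmonic
invariants of small degree vanish on it. This can happen because the group
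has no such invariants, or because the initial point is a common zero of
them. The first reason applies to all the orbits at once, and it accounts for
many of the Grassmannian designs found in lattices (\cite{BCN}). An
infinite family is given by the Barnes-Wall lattices $BW_n$, $n=2^k$, whose
automorphism group is, for $k\geq 4$, a subgroup $\Gk$ of index $2$ in the
real Clifford group $\Ck$. The invariants of $\Ck$ are described by
self-dual codes (\cite{Ru}, \cite{NRS}). Building on this, Bachoc proved in
\cite{Ba} that for $k\geq 3$ the tensor invariants of $\Gk$ of degree at
most $6$ are those of the orthogonal group. Hence every orbit of $\Gk$ on
a Grassmannian space $\Gmn$ is a $6$-design.

Less is known about the second reason. On the sphere, Sidelnikov \cite{Si}
observed that a real zero of the harmonic invariant of degree $8$ of $\Ck$
gives an $11$-design. Nebe, Rains and Sloane found common real zeros of the
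harmonic invariants of degrees $8$ and $12$ for $k=2$, and conjectured that
such points exist for all $k\geq 2$ (\cite[\S 4, Remark (3)]{NRS}). There
are complex analogues of Sidelnikov's construction (\cite{ZKGG},
\cite{BOZ}, \cite{BNZZ}). Like his, they require the vanishing of a single
invariant, for which a change of sign is enough.

In this paper we solve all the equations of degree at most $14$
simultaneously, on all the Grassmannian spaces, and over the rational
numbers. Our main result, Theorem \ref{main}, says that {\em for $k\geq k_0$
and for all $m\leq n/2$, the lattice $BW_n$ has $m$-dimensional sections
whose orbit is a $14$-design, and no orbit is a $16$-design}. The constant
$k_0$ is absolute. We have not computed it, our proof would give a very
large value, and the small values of $k$ remain open.

The definitions are recalled in \S 2. In \S 3 we prove a general result: a
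group without small submodules in the traceless tensors of degree at most
$\ell$, and with a bounded number of invariants up to degree $2\ell+1$, has
orbits of strength $2\ell+1$. In \S 4 we extend Bachoc's theorem to all
degrees, for all $k\geq 3$. The main result is proved in \S 5, where a
theorem of W. M. Schmidt allows us to pass from real subspaces to sections
of the lattice.

\section{Grassmannian designs}

\subsection{Definitions}

Let $V=\R^n$ and $1\leq m\leq n/2$. We denote by $\Gmn$ the space of
$m$-dimensional subspaces of $V$, and by $\pr_p\in V\otimes V$ the
orthogonal projection on $p\in\Gmn$. An {\em $m$-section} of a lattice $L$
is an element $p\in \Gmn$ such that $p\cap L$ has rank $m$.

Let $V_n^\lambda$ be the absolutely irreducible real representation of
$O(V)$ attached to a partition $\lambda$. The space of real square
integrable functions on $\Gmn$ is the orthogonal sum of subspaces
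$\Hmu\simeq V_n^{2\mu}$, where $\mu$ runs over the partitions with at most
$m$ parts (see \cite{BCN}). We set
$$\cL_t:=\bigoplus_{\deg(\mu)=t}\Hmu .$$
The polynomials of degree at most $t$ in the entries of $\pr_p$ form the
space $\cL_0\oplus\dots\oplus\cL_t$. Indeed, they form a quotient of
$V^{\otimes 2t}$, and they include the zonal functions of the $\Hmu$ with
$\deg(\mu)\leq t$.

\begin{definition}[\cite{BCN}]
A finite subset of $\Gmn$ is a $2t$-design if every function in
$\cL_0\oplus\dots\oplus\cL_t$ has the same average on it as on $\Gmn$. Its
strength is the largest such $2t$.
\end{definition}

Let $G<O(V)$ be finite, and let $\epsilon_G=\frac1{|G|}\sum_{g\in G}g$. The
average of $f$ on $G.p$ is $(\epsilon_Gf)(p)$. Therefore
\begin{equation}\label{crit}
G.p\text{ is a $2t$-design}\iff f(p)=0\text{ for all }
f\in\cL_1^G\oplus\dots\oplus\cL_t^G.
\end{equation}

\subsection{Traceless tensors}

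On $V^{\otimes d}$, let $\tau_{ab}$ be the exchange of the indices $a$ and
$b$, and let $c_{ab}:V^{\otimes d}\to V^{\otimes(d-2)}$ be their
contraction. The space $\cH_d$ of traceless tensors is the intersection of
the kernels of the $c_{ab}$. For $n\geq 2d$, the constituents of $\cH_d$
are exactly the $V_n^\lambda$ with $\deg(\lambda)=d$, and those of its
orthogonal complement have smaller degree (\cite[Chapter 10]{GW}). Set
$$f_T(p):=\langle T,\pr_p^{\otimes t}\rangle\qquad (T\in V^{\otimes 2t}).$$
It follows that, for $n\geq 4t$, the map $T\mapsto f_T$ sends $\cH_{2t}$ onto
$\cL_t$, and hence $\cH_{2t}^G$ onto $\cL_t^G$.

The invariants of $O(V)$ in $V^{\otimes N}$ are spanned by the tensors
$\delta_\pi$, where $\pi$ is a partition of $\{1,\dots,N\}$ into pairs and
$\langle\,\cdot\,,\delta_\pi\rangle$ is the complete contraction along
$\pi$. Their Gram matrix has diagonal entries $n^{N/2}$, and its other
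entries lie between $0$ and $n^{N/2-1}$. Integration over $O(V)$, for the
Haar probability measure, is the orthogonal projection on their span. So,
for fixed $N$, large $n$, and $K,L\in V^{\otimes N}$,
\begin{equation}\label{wg}
n^{N/2}\int\langle K,gL\rangle\,dg=
\sum_{\pi,\pi'}\big(1_{\pi=\pi'}+O(1/n)\big)
\langle K,\delta_\pi\rangle\langle L,\delta_{\pi'}\rangle .
\end{equation}
Both sides are zero if $N$ is odd. This is the first order of the
Weingarten formula (\cite{CS}).

\section{Special orbits of finite subgroups of $O(\R^n)$}

We call a point a {\em regular zero} of a finite dimensional space of smooth
functions if the functions of a basis vanish there and have linearly
independent differentials there.

\begin{theorem}\label{double}
For all $\ell,s\geq 1$ there is a constant $\nu=\nu(\ell,s)$ with the
following property. Let $G<O(V)$ be a finite group such that every non zero
$G$-submodule of $\cH_1,\dots,\cH_\ell$ has dimension at least $\nu$. For
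$1\leq\deg(\lambda)\leq 2\ell+1$, let $U_\lambda\subset V_n^\lambda$ be
subspaces with
$$\sum_\lambda \dim U_\lambda\cdot\dim (V_n^\lambda)^G\leq s.$$
Then the space spanned by the functions $g\mapsto\langle T,gS\rangle$, where
$T\in(V_n^\lambda)^G$ and $S\in U_\lambda$, has a regular zero in $O(V)$.
\end{theorem}

\begin{remark}
We shall show that the gradients of these functions are nearly orthogonal
and of nearly constant length on a suitable ball. Two known ideas are used.
Lemma \ref{flat} bounds an eigenvalue by means of its multiplicity, as in
\cite{SX} and \cite{Go}. Lemma \ref{var} transposes to $O(V)$ the link
between small contractions and concentration of the gradient, which is
known for Gaussian polynomials (\cite{NP}, \cite{NO}).
\end{remark}

\noindent{\em Proof of Theorem \ref{double}.}
The implied constants below depend only on $\ell$ and $s$, and $\nu$ will be
taken large in terms of them. Since $\cH_1=V$, we have $n\geq\nu$.

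We embed each $V_n^\lambda$ in $\cH_{\deg(\lambda)}$, and let $T$ and $S$ run
over orthonormal bases of $(V_n^\lambda)^G$ and $U_\lambda$. This gives at
most $s$ functions
$$f_i(g)=(\dim V_n^\lambda)^{1/2}\,\langle T,gS\rangle ,$$
which are orthonormal in $L^2(O(V))$ by the Schur relations.

Let $(A_\alpha)$ be the basis of the Lie algebra of $O(V)$ formed by the
matrices $E_{xy}-E_{yx}$, $x<y$. We give $O(V)$ the bi-invariant metric for
which this basis is orthonormal. The $A_\alpha$ act on functions as left
invariant vector fields, so that
$A_\alpha\langle T,gS\rangle=\langle T,gA_\alpha S\rangle$. On $V\otimes V$
one has
\begin{equation}\label{cas}
\sum_\alpha A_\alpha\otimes A_\alpha=c_{12}^*c_{12}-\tau_{12}.
\end{equation}
Hence $\Delta:=-\sum_\alpha A_\alpha^2$ acts on $V^{\otimes d}$ as
$d(n-1)+2\sum_{a<b}(\tau_{ab}-c_{ab}^*c_{ab})$. Its eigenvalues are at most
$d(n+d)$, and on $\cH_d$ they are at least $d(n-d)$. In particular
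$\Delta f_i=\omega_if_i$ with $\omega_i\geq n/2$. The Gram matrix $\Gamma$ of
the gradients satisfies
$$\Gamma_{ij}=\sum_\alpha(A_\alpha f_i)(A_\alpha f_j),\qquad
\int\Gamma_{ij}=\int f_i\,\Delta f_j=\omega_i1_{i=j}.$$

\begin{lemma}\label{flat}
Let $T\in\cH_d^G$ be a unit vector, with $d\leq 2\ell+1$. For any splitting
of the indices into two non empty sets, the matrix defined by $T$ has
operator norm at most $\nu^{-1/2}$.
\end{lemma}

\begin{proof}
One of the two sets has $r\leq\ell$ elements. Up to transposition, the
matrix is that of a $G$-equivariant map
$M:V^{\otimes(d-r)}\to V^{\otimes r}$, with image in $\cH_r$. The
eigenspace of the largest eigenvalue of $MM^*$ is a non zero submodule of
$\cH_r$, so it has dimension at least $\nu$. The trace of $MM^*$ is $1$,
hence this eigenvalue is at most $1/\nu$.
\end{proof}

\begin{lemma}\label{var}
The functions $Q_{ij}:=\Gamma_{ij}-\omega_i1_{i=j}$ satisfy
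$\int Q_{ij}^2=O(n^2/\nu)$.
\end{lemma}

\begin{proof}
Write $f_i=\theta n^{d/2}\langle T,gS\rangle$ and
$f_j=\theta' n^{d'/2}\langle T',gS'\rangle$, with $T,S\in\cH_d$,
$T',S'\in\cH_{d'}$ and $0<\theta,\theta'\leq 1$. By (\ref{cas}),
$$\Gamma_{ij}=\theta\theta'\sum_{a\leq d<b}(n\,u_{ab}-v_{ab}),$$
where
\begin{align*}
u_{ab}&=n^{(d+d'-2)/2}\langle c_{ab}(T\otimes T'),\,g\,c_{ab}(S\otimes S')\rangle,\\
v_{ab}&=n^{(d+d')/2}\langle T\otimes T',\,g\,\tau_{ab}(S\otimes S')\rangle .
\end{align*}

A complete contraction of a product of traceless unit tensors has absolute
value at most $1$. Indeed, it is zero if two indices of one factor are
paired. Otherwise we merge the factors two at a time along all the pairs
which join them, and apply the Cauchy-Schwarz inequality at each step.

Therefore (\ref{wg}) gives $\int v_{ab}^2=O(1)$. With
$K=c_{ab}(T\otimes T')$ and $L=c_{ab}(S\otimes S')$, it also gives
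\begin{align*}
\int u_{ab}&=\sum_\pi\langle K,\delta_\pi\rangle\langle L,\delta_\pi\rangle+O(1/n),\\
\int u_{ab}^2&=\sum_\pi\langle K\otimes K,\delta_\pi\rangle
\langle L\otimes L,\delta_\pi\rangle+O(1/n).
\end{align*}
In the second sum, the $\pi$ which do not join the two copies of $K$
contribute the square of the first sum, which is
$(\int u_{ab})^2+O(1/n)$.

For any other $\pi$, the number $\langle K\otimes K,\delta_\pi\rangle$ is
zero, or it is the scalar product of two tensors of the following kind:
$T$ is contracted with $T'$ along at least one pair of indices, and at
least one index is left free. Such a tensor is a product of two matrices,
defined by $T$ and $T'$. Lemma \ref{flat} applies to a factor which has a
free index, so the tensor has norm at most $\nu^{-1/2}$. These $\pi$ thus
contribute $O(1/\nu)$.

Since $n\geq\nu$, the variance of $u_{ab}$ is $O(1/\nu)$, and that of
$\Gamma_{ij}$ is $O(n^2/\nu)$.
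\end{proof}

Let $\rho:=3\sqrt{s/n}$. For a function $Q$, let $Q^*(g)$ be the maximum of
$|Q|$ on the closed ball of center $g$ and radius $\rho$. This ball is
$\{g\exp A: |A|\leq\rho\}$.

\begin{lemma}\label{max}
We have $\|Q_{ij}^*\|_2=O(\|Q_{ij}\|_2)$.
\end{lemma}

\begin{proof}
The function $Q=Q_{ij}$ lies in the span of the matrix coefficients of the
$V^{\otimes d}$, $d\leq 4\ell+2$. This space is stable under the $A_\alpha$,
and the eigenvalues of $\Delta$ on it are at most some $\Lambda=O(n)$. Its
elements $F$ satisfy
$\sum_\alpha\|A_\alpha F\|_2^2=\int F\Delta F\leq\Lambda\|F\|_2^2$. By
induction, the function
$$Q^{[r]}:=\Big(\sum_{\alpha_1,\dots,\alpha_r}
(A_{\alpha_1}\cdots A_{\alpha_r}Q)^2\Big)^{1/2}$$
has $L^2$-norm at most $\Lambda^{r/2}\|Q\|_2$. The expansion
$Q(g\exp A)=\sum_r(A^rQ)(g)/r!$ and the Cauchy-Schwarz inequality give
$Q^*\leq\sum_r\rho^rQ^{[r]}/r!$. Hence
$\|Q^*\|_2\leq e^{\rho\sqrt\Lambda}\|Q\|_2$, and $\rho\sqrt\Lambda=O(1)$.
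\end{proof}

We can now finish the proof of the theorem. Let $f=(f_i)$. The set where
$|f|^2\leq 2s$ has measure at least $1/2$. By the last two lemmas, the set
where $\sum_{i,j}(Q_{ij}^*)^2>n^2/16$ has measure $O(1/\nu)$. If $\nu$ is
large, there is a point $g_0$ in the first set and not in the second. Then
the eigenvalues of $\Gamma$ are at least $n/4$ on the whole ball of center
$g_0$ and radius $\rho$. On this ball, the vector field
$$\xi:=-\sum_i\big(\Gamma^{-1}f(g_0)\big)_i\,\nabla f_i$$
satisfies $df(\xi)=-f(g_0)$ and
$|\xi|^2=\langle f(g_0),\Gamma^{-1}f(g_0)\rangle\leq 8s/n<\rho^2$. Its
integral curve from $g_0$ therefore stays in the ball up to time $1$. At
that time $f=0$, and $\Gamma$ is invertible. \qed

\section{The invariants of $\Aut(BW_n)$}

From now on $n=2^k$, $k\geq 3$, and $V$ has an orthonormal basis
$(e_u)_{u\in\F_2^k}$. The following facts can be found in \cite{NRS} and
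\cite[\S 5]{Ba}.

The translations $e_u\mapsto e_{u+a}$ and the sign changes
$e_u\mapsto(-1)^{b\cdot u}e_u$ generate an extra-special group $E$. Squaring
defines a hyperbolic quadratic form on $E/\{\pm I\}=\F_2^{2k}$. The
normalizer of $E$ in $O(V)$ is $\Ck$, and $\Ck/E=O^+(2k,2)$. The group
$\Gk$ is the preimage of the simple subgroup $\Omega^+(2k,2)$ of index $2$.
It is equal to $\Aut(BW_n)$ for $k\geq 4$. The lattice $BW_n$ has rank $n$
and lies in $\Q^n$, so its sections are the subspaces defined over $\Q$.

Let $\Pk<\Gk$ be generated by the affine permutations of the basis and by
the maps $e_u\mapsto\pm(-1)^{q(u)}e_u$, where $q$ is a quadratic form. Then
$\Ck$ is generated by $\Pk$ and by
$$H=\tfrac1{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix}
\otimes I_2\otimes\dots\otimes I_2\ \notin\ \Gk .$$

There are no invariants of odd degree, because $-I\in\Gk$. Let $d=2t>0$. We
identify $e_{u_1}\otimes\dots\otimes e_{u_d}$ with the binary $k\times d$
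matrix of columns $u_1,\dots,u_d$. For a binary linear code $C$ of length
$d$, let $T_C\in V^{\otimes d}$ be the sum of the basis tensors whose rows
all belong to $C$. Let $\cS_r$ be the set of codes of dimension $t-r$ with
${\bf 1}\in C\subset C^\perp$. It is empty for $r\geq t$. For $C\in\cS_k$, we
define
$$R_C:=\sum_{j=0}^k\gamma_j\sum_{\substack{D\in\cS_{k-j}\\ D\supset C}}T_D,
\qquad \gamma_j:=\prod_{i=1}^j\frac{-1}{2^{k-i+1}(2^{k-i}+1)} .$$

\begin{theorem}\label{inv}
For all $k\geq 3$ and $d=2t$, we have $(V^{\otimes d})^{\Gk}=W^+\oplus W^-$,
where $W^+=(V^{\otimes d})^{\Ck}$ is spanned by the $T_C$ with $C=C^\perp$,
and $W^-$ is spanned by the $R_C$ with $C\in\cS_k$. Moreover,
$$\dim W^-=\sum_{j=0}^k\gauss{t-1}{k+j}\gauss{k+j}{2j}
\frac{|GL(2j,2)|}{|O^+(2j,2)|},$$
where the brackets are the Gaussian binomial coefficients in base $2$. In
particular, $\Gk$ and $\Ck$ have the same invariants of degree $d$ if and
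only if $d\leq 2k$.
\end{theorem}

\begin{corollary}\label{low}
Let $k\geq 7$, $G=\Gk$ and $1\leq d\leq 15$.
\begin{enumerate}
\item The $T_C$ with $C=C^\perp$ form a basis of $(V^{\otimes d})^G$.
\item The expansion of a non zero element of $\cH_d^G\otimes\C$ in this
basis involves an indecomposable code.
\item $\cH_d^G=\{0\}$ unless $d=8,12,14$. For all $m$, the spaces $\cL_4^G$,
$\cL_6^G$ and $\cL_7^G$ are non zero.
\end{enumerate}
\end{corollary}

\begin{remark}
For $d\leq 6$ the $T_C$ with $C=C^\perp$ are the $\delta_\pi$, so Theorem
\ref{inv} contains Bachoc's theorem. The description of $W^+$, and the
method of averaging over $\Pk$, come from \cite{Ru}, \cite{NRS} and
\cite{Ba}. The spectrum of the Gram matrix of its generators is computed in
\cite{MT}. The threshold $2k+2$ can already be read in the eigenvalues of
\cite[\S 5]{Ba}, where $R_{\langle\bf 1\rangle}$ is given modulo $W^+$ for
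$(k,d)=(2,6)$ and $(3,8)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{inv}]
The group $\Ck/\Gk$ splits $(V^{\otimes d})^{\Gk}$ into the two spaces
$$W^\pm:=\{v\in(V^{\otimes d})^{\Pk}: Hv=\pm v\}.$$
Since $H$ is an isometry and $\epsilon_{\Pk}$ is an orthogonal projection,
these are the eigenspaces of $M:=\epsilon_{\Pk}H$ on
$(V^{\otimes d})^{\Pk}$ for the eigenvalues $\pm1$. The space
$(V^{\otimes d})^{\Pk}$ is spanned by the $T_C$, $C\in\bigcup_r\cS_r$
(\cite[Theorem 4.6]{NRS}, \cite[\S 5]{Ba}). For $C\in\cS_r$ we have
\begin{equation}\label{tri}
(n-1)MT_C=(2^{k-r}-2^r)T_C+2^{-r}\sum_{C\subset D\in\cS_{r-1}}T_D .
\end{equation}
This is the tensor form of \cite[Lemma 4.7]{NRS}, and we recall the reason.
By Poisson summation, $2^rHT_C$ is the sum of the basis tensors with first
row in $C^\perp$ and other rows in $C$. There are $4^r-1$ codes $D$ in
(\ref{tri}), one for each non zero class of $C^\perp/C$. The terms of
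$T_D-T_C$ fall into $n-1$ families, according to the non zero vector of
$(D/C)^k$ given by their rows. The group $GL(k,2)$ permutes these families
transitively, and exactly one of them occurs in $2^rHT_C$. Hence
$2^rMT_C=T_C+\sum_D(T_D-T_C)/(n-1)$, which is (\ref{tri}).

Formula (\ref{tri}) lifts $M$ to the vector space having the codes as a
basis. The lift is block triangular, and its diagonal blocks are the
scalars $(2^{k-r}-2^r)/(n-1)$. These are pairwise distinct, and equal to $1$
for $r=0$ and to $-1$ for $r=k$. So the lift is diagonalizable, and its
eigenspaces map onto those of $M$. This gives the assertion on $W^+$.

For $C\in\cS_k$, let $\Sigma_j$ be the formal sum of the $D\in\cS_{k-j}$
which contain $C$, with $\Sigma_{k+1}=0$. Then
$$(n-1)M\Sigma_j=(2^j-2^{k-j})\Sigma_j+2^{j-k}(2^{j+1}-1)\Sigma_{j+1}.$$
Since $2^j-2^{k-j}+n-1=(2^j-1)(2^{k-j}+1)$, the vector
$\sum_j\gamma_j\Sigma_j$ has eigenvalue $-1$ provided that
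$(2^{k-j}+1)\gamma_j=-2^{j-1-k}\gamma_{j-1}$ for $1\leq j\leq k$, which is
the case. We get $|\cS_k|$ independent eigenvectors of the lift, hence a
basis of its eigenspace for $-1$. Their images $R_C$ span $W^-$.

To compute the dimension we count orbits, as is done in \cite{Zh} for the
complex Clifford group. Identify $V^{\otimes d}$ with $\End(V)^{\otimes t}$,
and choose a lift $\sigma_a\in E$ of each $a\in\F_2^{2k}$. The $\sigma_a$
form a basis of $\End(V)$, so the tensors
$$\sigma_{a_1}\otimes\dots\otimes\sigma_{a_{t-1}}\otimes
(\sigma_{a_1}\cdots\sigma_{a_{t-1}})^{-1}$$
form a basis of $(V^{\otimes d})^E$. They do not depend on the signs of the
lifts, and $\Ck$ permutes them as $O^+(2k,2)$ permutes the tuples
$(a_1,\dots,a_{t-1})$. Thus $\dim W^-$ is the number of orbits of tuples
whose stabilizer lies in $\Omega^+(2k,2)$.

Let $U$ be the span of a tuple. If $U^\perp$ contains a non singular vector,
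the associated transvection fixes the tuple and is not in $\Omega^+(2k,2)$.
Otherwise $U^\perp$ is totally singular, so $U$ contains a maximal totally
singular subspace, whose stabilizer lies in $\Omega^+(2k,2)$. The second
case occurs exactly when, for some $0\leq j\leq k$, the space $U$ has
dimension $k+j$ and its quadratic form comes from a hyperbolic quotient of
dimension $2j$. By Witt's theorem, an orbit is determined by the linear
relations between the $a_i$ and by the quadratic form on their span. The
three factors in the formula count the choices of the relations, of the
quotient, and of the hyperbolic form on it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{low}]
We may assume that $d$ is even, so $d\leq 2k$ and $W^-=\{0\}$. A matrix whose
rows generate a self-dual code $C$ occurs in $T_C$, and in $T_D$ for no other
self-dual $D$. This proves (1).

If $C$ has a word of weight $2$, then $T_C$ is in the image of some
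$c_{ab}^*$, and is orthogonal to $\cH_d$. So a non zero traceless invariant
involves a code without such a word. Up to equivalence, the self-dual codes
of length at most $14$ without words of weight $2$ are three
indecomposable codes, of lengths $8$, $12$ and $14$ (\cite{Pl}). This proves
(2) and the first part of (3).

By (1), the dimension of the space of invariant polynomials of degree $d$ is
the number of classes of self-dual codes. It is $1,1,1,2,2,3,4$ for
$d=2,4,\dots,14$. Hence $(V_n^{(d)})^G\neq\{0\}$ for $d=8,12,14$, and
$V_n^{(d)}$ occurs in $\cL_{d/2}$ for every $m$.
\end{proof}

\section{Designs of sections of $BW_n$}

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that, for all $k\geq k_0$ and all
$1\leq m\leq n/2$:
\begin{enumerate}
\item Every orbit of $\Aut(BW_n)$ on $\Gmn$ has strength $6$, $10$, $12$ or
$14$.
\item Each of these four values is the strength of infinitely many orbits
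of $m$-sections of $BW_n$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For $k\geq k_0$, the harmonic invariants of $\Ck$ of degrees $8$, $12$ and
$14$ have a common zero in $BW_n\setminus\{0\}$. After normalization, its
orbit under $\Gk$, or under $\Ck$, is a spherical $15$-design. In
particular, the conjecture of Nebe, Rains and Sloane holds for $k\geq k_0$.
\end{corollary}

The corollary is the case $m=1$, since the orbits are antipodal. The rest of
this section proves the theorem. We set $G=\Gk$ and assume $k\geq 8$.

\subsection{Real subspaces}

By Corollary \ref{low}, $\cL_t^G=\{0\}$ for $t=1,2,3,5$. So, by (\ref{crit}),
the strength of an orbit $G.p$ is at least $6$ and is not $8$. The upper
bound comes from a classical argument (compare \cite{Ban}). Take a non zero
$\phi\in\cL_4^G$. The function $(\phi-\phi(p))^2$ has degree at most $8$ in
the entries of the projection, vanishes on $G.p$, and has a positive
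integral. Hence $G.p$ is not a $16$-design, and (1) is proved.

\begin{lemma}\label{quasi}
Every non zero $G$-submodule of $\cH_1,\dots,\cH_7$ has dimension at least
$k$.
\end{lemma}

\begin{proof}
By Corollary \ref{low}, the kernel $K$ of the action on such a submodule is
not $G$. Since $G$ acts irreducibly on $E/\{\pm I\}$ and $-I$ is a
commutator in $E$, either $K\cap E\subset\{\pm I\}$ or $E\subset K$. In the
first case, the translations act faithfully. In the second case the simple
group $\Omega^+(2k,2)$ acts faithfully, and it contains the additive group
of alternating $k\times k$ matrices. In both cases an elementary abelian
group of order $2^k$ acts faithfully, which requires dimension at least $k$.
\end{proof}

Let $\cF:=\cL_4^G\oplus\cL_6^G\oplus\cL_7^G$. By Corollary \ref{low}, its
dimension $s$ is at most an absolute constant $s_0$, and we take
$s_0\geq 7$. Fix $p_1\in\Gmn$. The evaluation at $p_1$ on
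$\Hmu\simeq V_n^{2\mu}$ is the scalar product with a vector $S_\mu$, and the
function attached to $T\in V_n^{2\mu}$ takes the value
$\langle T,gS_\mu\rangle$ at $g.p_1$. We apply Theorem \ref{double} with
$\ell=7$, $U_{2\mu}=\R S_\mu$, and $U_\lambda=\{0\}$ for the other
$\lambda$. We obtain:
\begin{equation}\label{real}
\text{if $k\geq\nu(7,s_0)$, then $\cF$ has a regular zero $p_*\in\Gmn$.}
\end{equation}
By (\ref{crit}), the orbit of $p_*$ is a $14$-design.

\begin{remark}
We may also take $U_\lambda=(V_n^\lambda)^G$ in Theorem \ref{double}. For
large $k$, this gives $g\in O(V)$ with $\epsilon_G\,g\,\epsilon_G=0$ on all
the $V_n^\lambda$ with $1\leq\deg(\lambda)\leq 15$. The single double coset
$GgG$ then averages exactly all the polynomials of degree at most $15$ on
$O(V)$.
\end{remark}

The spaces $\cH_d^G$ are defined over $\Q$. We choose rational tensors
$T_i\in\cH_{2t_i}^G$, with $t_i\in\{4,6,7\}$, such that the $f_{T_i}$ form a
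basis of $\cF$, and we set
$$f:=(f_{T_1},\dots,f_{T_s}):\Gmn\to\R^s .$$
It remains to find rational points in the fibers of $f$.

\subsection{The rank of the equations}

For a form $F$ of degree at least $2$, let $h(F)$ be the least $h$ such that
$F=F'_1F''_1+\dots+F'_hF''_h$, with complex forms $F'_i,F''_i$ of positive
degrees. It does not increase when a variable is set to zero.

\begin{theorem}[\cite{Sc}]\label{schmidt}
For all $R$ and $d$ there is a constant $h_0(R,d)$ with the following
property. Consider a system of at most $R$ rational forms, of degrees between
$2$ and $d$. Assume that $h(F)\geq h_0(R,d)$ for every non trivial linear
combination $F$ of forms of the system having the same degree. Then every
real zero at which the gradients of the forms are linearly independent is a
limit of rational zeros.
\end{theorem}

This is Theorem II of \cite{Sc} with its supplements. They give the
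Hardy-Littlewood formula for the integer zeros in the dilates of a box. The
singular series is positive when the $h$-invariants are large enough, and the
singular integral is positive when the box has a non singular real zero in
its interior. Schmidt defines $h$ over $\Q$, which can only make it larger.

Let
$$r:=\min(m,s_0),\qquad n':=n-m+r\geq n/2,\qquad N:=\lfloor k/7\rfloor .$$
We extend the scalar product bilinearly to complex tensors. For a tensor $T$
of degree $2t$ and an $n\times r$ matrix $X$, we set
$F_T(X):=\langle T,(XX^{tr})^{\otimes t}\rangle$.

\begin{lemma}\label{rank}
The following holds for all the complex $n\times n'$ matrices $B$ outside a
proper Zariski closed set. For every $t$, and every non trivial complex
combination $T$ of the $T_i$ with $t_i=t$, the form $Y\mapsto F_T(BY)$ on
the $n'\times r$ matrices satisfies $h\geq 2^{-14}N$.
\end{lemma}

\begin{proof}
We use the geometric rank of \cite{KMZ}. For a complex $d$-linear form
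$\Phi$, it is the codimension $\gr(\Phi)$ of the cone
$$Z(\Phi):=\{(x_1,\dots,x_{d-1}):\Phi(x_1,\dots,x_{d-1},\cdot\,)=0\}.$$
It has the following properties.
\begin{enumerate}
\item[(a)] It does not increase under linear substitutions in the arguments.
Indeed, a substitution in the last argument enlarges $Z(\Phi)$, and taking
the preimage of a cone by a linear map does not increase its codimension.
\item[(b)] The condition $\gr(\Phi)<N$ is Zariski closed, by the
semicontinuity of the dimension in a family of cones.
\item[(c)] If $\Phi$ is the polarization of a form $F$ of degree $d$, then
$\gr(\Phi)\leq 2^dh(F)$. Indeed, $\Phi$ is a sum of at most $2^dh(F)$ products
of two multilinear forms in complementary non empty sets of arguments. The
common zeros of the factors which do not involve $x_d$ lie in $Z(\Phi)$.
\end{enumerate}

Call $B$ bad if, for some $T$ as in the statement, the polarization of
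$F_T(BY)$ has $\gr<N$. Up to scalars, $T$ varies in three projective spaces,
so the bad matrices form a closed set by (b). By (c), it is enough to find
one matrix which is not bad.

Divide the first $7N$ coordinates of $\F_2^k$ into $N$ blocks of length $7$.
Let $V_0$ be spanned by the $e_u$ with $u$ supported in a single block. Then
$\dim V_0\leq 128N\leq n/2$, and we take for $B$ a matrix whose image contains
$V_0$. Let $T$ be as in the statement, and let $d=2t$.

We first check that $F_T\neq 0$. We know that $f_T\neq0$ on $\Gmn$, which
settles the case $r=m$. Otherwise $r\geq 7\geq t$. If $F_T$ were zero, the
form $P\mapsto\langle T,P^{\otimes t}\rangle$ would vanish on all the matrices
$\sum_{a=1}^t\lambda_ax_ax_a^{tr}$. The coefficient of
$\lambda_1\cdots\lambda_t$ shows that its polarization would vanish on the
tuples of symmetric matrices of rank one. So the form would vanish on all the
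symmetric matrices, and $f_T$ would be zero.

The polarization $\Phi$ of $F_T$ is therefore non zero. Restrict each of its
arguments to the matrices supported in one column. For a suitable choice of
these $d$ columns, we get a non zero $d$-linear form $T'$ on $V\otimes\C$. It
is a linear combination of tensors deduced from $T$ by permuting the indices,
so $T'\in\cH_d^G\otimes\C$. By Corollary \ref{low}, $T'=\sum_D\beta_DT_D$,
where the codes $D$ are self-dual, and $\beta_C\neq0$ for some indecomposable
$C$.

Let $w_1,\dots,w_d\in\F_2^t\subset\F_2^7$ be the columns of a generator
matrix of $C$, and let $u_{ij}\in\F_2^k$ be the copy of $w_i$ in the $j$-th
block. Consider the matrix with columns $u_{1j_1},\dots,u_{dj_d}$. Its rows
generate the direct sum $C'$ of the projections of $C$ on the sets
$\{i:j_i=j\}$, and $C\subset C'$. If $C'$ lies in a self-dual code $D$, then
$C=C'=D$ by dimension. As $C$ is indecomposable, all the $j_i$ are then
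equal. Consequently,
$$T'\Big(\sum_jy_{1j}e_{u_{1j}},\dots,\sum_jy_{dj}e_{u_{dj}}\Big)
=\beta_C\sum_{j=1}^Ny_{1j}\cdots y_{dj}.$$
The right hand side has geometric rank $N$, since its cone is defined by $N$
monomials in disjoint sets of variables. The $e_{u_{ij}}$ belong to the image
of $B$, so this form is obtained from the polarization of $F_T(BY)$ by linear
substitutions. By (a), $B$ is not bad.
\end{proof}

\subsection{Rational subspaces}

\begin{lemma}\label{rat}
Let $k$ be larger than a suitable absolute constant. Let $p\in\Gmn$ be a
point at which $f$ is a submersion, and assume that $y:=f(p)\in\Q^s$. Then $p$
is a limit of subspaces $p'$ defined over $\Q$ with $f(p')=y$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_m$ be an orthonormal basis of $p$. The tangent space at $p$
is $\bigoplus_a\operatorname{Hom}(\R v_a,p^\perp)$. It is mapped onto $\R^s$
by $df$, and at most $s$ of the summands are needed for this. After
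renumbering, we may assume that the first $r$ summands are mapped onto
$\R^s$. Let $B_0$ be a real $n\times n'$ matrix whose columns form a basis of
$U:=\R v_1\oplus\dots\oplus\R v_r\oplus p^\perp$.

For a real matrix $B$ close to $B_0$, let
$P_B:=I-B(B^{tr}B)^{-1}B^{tr}$. This is the orthogonal projection, of rank
$m-r$, on the orthogonal complement of the image of $B$. We consider the
following homogeneous system in the unknowns $(Y,z)$, where $X=BY$:
\begin{equation}\label{sys}
\begin{aligned}
(X^{tr}X-z^2I_r)_{ab}&=0&&(1\leq a\leq b\leq r),\\
\langle T_i,(z^2P_B+XX^{tr})^{\otimes t_i}\rangle-y_iz^{2t_i}&=0&&(1\leq i\leq s).
\end{aligned}
\end{equation}
For a real solution with $z\neq0$, the matrix $P_B+z^{-2}XX^{tr}$ is the
orthogonal projection on some $p'\in\Gmn$, and $f(p')=y$. If $B$, $Y$ and $z$
are rational, then $p'$ is defined over $\Q$.

For $B=B_0$, the values $z=1$ and $X=(v_1,\dots,v_r)$ give a solution with
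$p'=p$. At this solution the gradients with respect to $Y$ are independent.
Indeed, the quadratic equations are independent equations for the manifold
of orthonormal $r$-frames of $U$. Along this manifold we can move
$v_1,\dots,v_r$ in arbitrary directions of $p^\perp$, so the other
equations define a submersion on it.

The rational matrices outside the closed set of Lemma \ref{rank} are dense
in the real matrices. Take such a matrix $B$ close to $B_0$. By the implicit
function theorem, (\ref{sys}) has a real solution with $z=1$ and independent
gradients, and its subspace $p'$ is as close to $p$ as we wish.

The system (\ref{sys}) is now rational. It consists of at most
$R:=s_0+s_0(s_0+1)/2$ forms, of degrees $2$, $8$, $12$ and $14$. To bound their
$h$-invariants from below, we set $z=0$. A non trivial combination of the
quadratic forms then has a matrix $J\otimes B^{tr}B$ with $J\neq 0$. Its rank
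is at least $n'$, so $h\geq n/4$. A non trivial combination of the forms of
degree $2t>2$ becomes $F_T(BY)$, so $h\geq 2^{-14}N$ by Lemma \ref{rank}. Both
bounds exceed $h_0(R,14)$ when $k$ is larger than an absolute constant. Theorem
\ref{schmidt} then gives rational solutions arbitrarily close to the real
one.
\end{proof}

We end with the proof of Theorem \ref{main} (2). By (\ref{real}), $f$ is a
submersion near $p_*$, and $f(p_*)=0$. So, for every small enough $y\in\Q^s$,
the fiber $f^{-1}(y)$ contains a non empty manifold of dimension
$m(n-m)-s$ along which $f$ is a submersion. This dimension is positive for
large $k$. By Lemma \ref{rat}, the fiber contains infinitely many
$m$-sections of $BW_n$, and hence infinitely many orbits of them.

For $y=0$, these orbits have strength $14$, by (\ref{crit}) and part (1). For
$t\in\{4,6,7\}$, Corollary \ref{low} provides an index $i$ with $t_i=t$. If
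$y_i$ is the only non zero coordinate of $y$, then (\ref{crit}) shows that the
strength is exactly $2t-2$. This gives the values $6$, $10$ and $12$. \qed

\begin{thebibliography}{99}

\bibitem{Ba} C. Bachoc, {\em Designs, groups and lattices}, J. Th\'eor.
Nombres Bordeaux {\bf 17} (2005), 25--44; arXiv:0712.1939.

\bibitem{BCN} C. Bachoc, R. Coulangeon, G. Nebe, {\em Designs in Grassmannian
spaces and lattices}, J. Algebraic Combin. {\bf 16} (2002), 5--19.

\bibitem{Ban} E. Bannai, {\em Spherical $t$-designs which are orbits of finite
groups}, J. Math. Soc. Japan {\bf 36} (1984), 341--354.

\bibitem{BNZZ} E. Bannai, M. Nakahara, D. Zhao, Y. Zhu, {\em On the explicit
constructions of certain unitary $t$-designs}, arXiv:1906.04583.

\bibitem{BOZ} E. Bannai, M. Oura, D. Zhao, {\em The complex conjugate
invariants of Clifford groups}, arXiv:2006.00440.

\bibitem{CS} B. Collins, P. \'Sniady, {\em Integration with respect to the
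Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys.
{\bf 264} (2006), 773--795.

\bibitem{GW} R. Goodman, N. R. Wallach, {\em Representations and invariants of
the classical groups}, Cambridge University Press, 1998.

\bibitem{Go} W. T. Gowers, {\em Quasirandom groups}, Combin. Probab. Comput.
{\bf 17} (2008), 363--387.

\bibitem{KMZ} S. Kopparty, G. Moshkovitz, J. Zuiddam, {\em Geometric rank of
tensors and subrank of matrix multiplication}, Discrete Analysis 2023:1.

\bibitem{MT} B. Magni, X. Turkeshi, {\em Spectral decomposition of the
Clifford-Weingarten calculus with applications to quantum information and
many-body physics}, arXiv:2612.25366.

\bibitem{NRS} G. Nebe, E. M. Rains, N. J. A. Sloane, {\em The invariants of the
Clifford groups}, Des. Codes Cryptogr. {\bf 24} (2001), 99--121;
arXiv:math/0001038.

\bibitem{NO} D. Nualart, S. Ortiz-Latorre, {\em Central limit theorems for
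multiple stochastic integrals and Malliavin calculus}, Stochastic Process.
Appl. {\bf 118} (2008), 614--628.

\bibitem{NP} D. Nualart, G. Peccati, {\em Central limit theorems for sequences
of multiple stochastic integrals}, Ann. Probab. {\bf 33} (2005), 177--193.

\bibitem{Pl} V. Pless, {\em A classification of self-orthogonal codes over
$GF(2)$}, Discrete Math. {\bf 3} (1972), 209--246.

\bibitem{Ru} B. Runge, {\em Codes and Siegel modular forms}, Discrete Math.
{\bf 148} (1996), 175--204.

\bibitem{SX} P. Sarnak, X. Xue, {\em Bounds for multiplicities of automorphic
representations}, Duke Math. J. {\bf 64} (1991), 207--227.

\bibitem{Sc} W. M. Schmidt, {\em The density of integer points on homogeneous
varieties}, Acta Math. {\bf 154} (1985), 243--296.

\bibitem{Si} V. M. Sidelnikov, {\em Orbital spherical $11$-designs in which the
initial point is a root of an invariant polynomial} (in Russian), Algebra i
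Analiz {\bf 11} (1999), no. 4, 183--203.

\bibitem{Zh} H. Zhu, {\em Multiqubit Clifford groups are unitary $3$-designs},
arXiv:1510.02619.

\bibitem{ZKGG} H. Zhu, R. Kueng, M. Grassl, D. Gross, {\em The Clifford group
fails gracefully to be a unitary $4$-design}, arXiv:1609.08172.

\end{thebibliography}

\end{document}
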